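\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\vol}{vol}

\title{Nef thresholds of normal bundles and Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subseteq\Pbb^N$ be a smooth complex variety of degree $d$ and
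codimension $c$, and let $\tau$ be the nef threshold of its normal bundle. We
prove that $b_i(X)-b_{i-2}(X)\le(d/\tau^c-1)^{i+1}$ for $0<i<\dim X$. The
exponent is optimal, and for $d<2\tau^c$ we obtain a Lefschetz theorem with no
restriction on the codimension. For a surface in $\Pbb^4$ whose normal bundle
has slope $\mu$, we show that the irregularity is at most $12(\mu/\tau-1)^2$,
and is zero if $\tau\ge 2\mu/3$. This is a partial answer to the question of
bounding the irregularity of such surfaces independently of their degree.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{}
Let $X\subseteq\Pbb^N$ be a smooth connected complex projective variety of
dimension $n\ge1$, codimension $c\ge1$ and degree $d$. By a theorem of W.~Barth
(\cite{Bar}), $X$ has the Betti numbers of projective space in degrees
$i\le n-c$. The first invariants that escape this theorem are the irregularity
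$q=b_1/2$ of a surface in $\Pbb^4$ and the second Betti number of a threefold in
$\Pbb^5$. It is an old problem to bound the irregularity of smooth surfaces in
$\Pbb^4$ independently of the degree. The classical irregular examples are the
elliptic quintic scrolls, with $q=1$, and the abelian surfaces of Horrocks and
Mumford (\cite{HM}), with $q=2$. There is a bound for surfaces not of general
type, since G.~Ellingsrud and C.~Peskine showed that these form finitely many
families (\cite{EP}). The problem is studied in \cite{NR} for surfaces lying on
hypersurfaces of small degree.

The general tool for estimating Betti numbers is the theory of Lefschetz
pencils. It bounds them by the classes of the linear sections of $X$, and hence
by powers of $d$; F.~Zak gives a thorough account in \cite{Zak}. Such estimates
cannot be uniform in the degree. Indeed, the preimages of a single irregular
surface under general finite maps $\Pbb^4\to\Pbb^4$ are irregular surfaces of
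arbitrarily large degree and class. We will prove bounds that are unchanged by
this operation.

\subsection{}
Let $\cN$ be the normal bundle of $X$ and let $H$ be the hyperplane class. The
\emph{nef threshold} $\tau(X)$ is the largest $t\in\Rbb$ for which the twisted
bundle $\cN\langle -tH\rangle$ is nef. Equivalently, it is the infimum of the
ratios $\deg Q/\deg f^*H$, where $f$ is a nonconstant map from a smooth
projective curve to $X$ and $Q$ is a quotient line bundle of $f^*\cN$. We have
$\tau(X)\ge1$, because $\cN(-1)$ is globally generated. Put
\[
e(X)=\frac{d}{\tau(X)^c}.
\]
This number is $1$ for a complete intersection of hypersurfaces of equal
degrees, and it does not change when $X$ is replaced by a general preimage
(Remark~\ref{rem:pullback}). We set $b_j=0$ for $j<0$.

\begin{theorem}\label{thm:betti}
We have $e(X)\ge1$, and
\[
b_i(X)-b_{i-2}(X)\le\bigl(e(X)-1\bigr)^{i+1}\qquad\text{for }1\le i\le n-1.
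\]
In particular, if $d<2\,\tau(X)^c$, then $b_i(X)=b_i(\Pbb^n)$ for all $i\ne n$.
\end{theorem}

The exponent $i+1$ cannot be lowered, and the constant $2$ cannot be replaced by
any number larger than $3$ (Remark~\ref{rem:sharp}). The normal bundle of $X$ is
always ample, and ampleness alone does not give the Lefschetz property: one needs
a further condition on the complement of $X$ (\cite{Ogu}, \cite{Ott}).
Theorem~\ref{thm:betti} shows that a numerical condition on $\cN$ is enough.

In codimension two, the degree can be eliminated. If $g$ is the sectional genus
of $X$, the slope of $\cN$ is
\[
\mu(X)=\frac{c_1(\cN)\cdot H^{n-1}}{2d}=2+\frac{g-1}{d}.
\]
The ratio $\nu(X)=\mu(X)/\tau(X)\ge1$ compares the mean slope of $\cN$ with its
smallest slope along curves.

\begin{theorem}\label{thm:codim2}
Assume that $c=2$ and $n\ge2$, and write $\nu=\nu(X)$.
\begin{itemize}
\item[(i)] If $X$ is a surface, then $q(X)\le12(\nu-1)^2$. If moreover
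$\nu\le\frac32$, then $q(X)=0$.
\item[(ii)] For $1\le i\le n-1$ we have
$b_i(X)-b_{i-2}(X)\le\frac83\,\nu\,(2\nu-2)^{i+1}$.
\end{itemize}
\end{theorem}

For example, a smooth threefold in $\Pbb^5$ has Picard number at most
$1+22\nu(\nu-1)^3$. An elliptic quintic scroll has $\nu\le2$, so the constant
$\frac32$ in (i) cannot be raised to $2$.

These results do not settle the boundedness problem for surfaces in $\Pbb^4$,
since we prove no absolute bound for $e$ or for $\nu$. They answer it in the
affirmative for every class of surfaces on which one of these two ratios is
bounded, with no hypothesis on the Kodaira dimension or on the hypersurfaces
containing the surface. They also identify a geometric source for large
irregularity: by (i), an irregular surface has
$\tau\le\mu/(1+\sqrt{q/12})$, so when $q$ is large the surface contains curves
along which $\cN$ has a quotient of slope far below the mean.

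\subsection{}
The proof starts from the relation between Betti numbers and local cohomology
found by A.~Ogus (\cite{Ogu}). We use it in the form given by Garc\'ia L\'opez
and Sabbah and by Switala (\cite{GS}, \cite{Swi}). It shows that the number
$b_i-b_{i-2}$ is the leading coefficient of a Hilbert function, so it can be
estimated by asymptotic methods. We filter the local cohomology sheaf by
symmetric powers of $\cN$, as in Hartshorne's finiteness theorems (\cite{Har68});
similar counts of sections appear in Bost's algebraicity criteria (\cite{Bos}).
We then compare the cohomology of the graded pieces with volumes, in the spirit
of Demailly's Morse inequalities (\cite{Dem}). The outcome is the integral of a
negative power of a linear function over a Newton-Okounkov body. Integrals of
this shape, evaluated slice by slice with the Beta function, are used by Aluffi
to compute Segre classes (\cite{Alu}).

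Section~\ref{s:prelim} fixes notation and states the results that we quote. The
integrals are defined and estimated in~\S\ref{s:constr}.
Theorem~\ref{thm:betti} is proved in~\S\ref{s:betti}, together with a sharper
inequality for surfaces (Corollary~\ref{cor:plucker}). In~\S\ref{s:codim2} we
combine that inequality with the double point formula to prove
Theorem~\ref{thm:codim2}.

\section{Preliminaries}\label{s:prelim}

\subsection{}\label{ss:notation}
Choose general linear sections $X_0\subseteq X_1\subseteq\dots\subseteq X_n=X$,
with $\dim X_m=m$. Then $X_m\subseteq\Pbb^{m+c}$ is smooth of degree $d$, it is
connected for $m\ge1$, and its normal bundle is the restriction of $\cN$. We
write
\[
p_i=b_i(X)-b_{i-2}(X).
\]
By the Lefschetz hyperplane theorem, $p_i$ may be computed on any $X_m$ with
$m>i$. By the hard Lefschetz theorem, $p_i\ge0$ for $i\le n$.

Let $P_m$ be the bundle of rank one quotients of $\cN|_{X_m}$. It has dimension
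$m+c-1$. Denote its tautological class by $\xi$, and put $L_t=\xi-tH$ for
$t\in\Rbb$. We omit pull-backs and restrictions from the notation. Both $\xi$
and $H$ are globally generated.

On $P_n$, the class $L_t$ is nef for $t=\tau(X)$ and ample for $t\ll0$. Hence it
is ample for every $t<\tau(X)$. \emph{From now on $\tau$ denotes a rational
number with $0<\tau<\tau(X)$, and $e=d/\tau^c$.} At the end of each of the two
main proofs we will let $\tau$ tend to $\tau(X)$.

For $0\le m\le n$ set
\[
\sigma_m=\int_{P_m}L_\tau^{\,m+c-1}=\int_{P_n}L_\tau^{\,m+c-1}H^{n-m},
\qquad s_m=\frac{\sigma_m}{\tau^{m+c}}.
\]
These numbers are positive, and $s_0=e$. Up to sign, the $\sigma_m$ are the
degrees of the Segre classes of $\cN\langle-\tau H\rangle$. The
Khovanskii-Teissier inequalities for the nef classes $L_\tau$ and $H$
(\cite[\S1.6]{Laz}) state that $\sigma_m^2\ge\sigma_{m-1}\sigma_{m+1}$.
Therefore
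\begin{equation}\label{eq:KT}
\frac{s_m}{s_{m-1}}\le\theta:=\frac{s_1}{s_0}\qquad(1\le m\le n).
\end{equation}

\subsection{}
For $k\ge0$ let $\cE_k=\operatorname{Sym}^k\cN\otimes\det\cN$, and let $A$ be a
divisor of $\det\cN$. Then
\begin{equation}\label{eq:proj}
H^j(X_m,\cE_k(-a))=H^j(P_m,\cO(k\xi-aH+A)).
\end{equation}

\begin{lemma}\label{lem:vanish}
There is an integer $k_0$ such that $H^j(X_m,\cE_k(-a))=0$ whenever $j>0$,
$k\ge k_0$ and $a\le\tau k$.
\end{lemma}

\begin{proof}
Choose an integer $l>0$ such that $l\tau$ is an integer, and write $k=k'l+k''$
with $0\le k''<l$. Then
\[
k\xi-aH+A=(k''\xi-l\tau H+A)+k'(lL_\tau)+\bigl((k'+1)l\tau-a\bigr)H.
\]
The first summand takes finitely many values, $lL_\tau$ is an ample divisor, and
the last summand is nef. The claim follows from Fujita's vanishing theorem
(\cite[Theorem~1.4.35]{Laz}), according to which Serre vanishing for the powers
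of an ample divisor holds uniformly over all nef twists.
\end{proof}

\subsection{}\label{ss:vol}
Let $V$ be a smooth projective variety of dimension $r\ge1$. The volume of a
divisor is $\vol(D)=\limsup_a r!\,h^0(aD)/a^r$. It extends to a continuous
function on $N^1(V)_\Rbb$, homogeneous of degree $r$. This function vanishes
outside the big cone, and equals the top self-intersection on the nef cone
(\cite[\S2.2.C]{Laz}). Given a flag in $V$, Lazarsfeld and Musta\c{t}\u{a}
construct a closed convex cone in $\Rbb^r\times N^1(V)_\Rbb$, the \emph{global
Okounkov body}, whose fiber over a big class $\alpha$ has Euclidean volume
$\vol(\alpha)/r!$ (\cite[\S4]{LM}). By the Brunn-Minkowski inequality,
$\vol^{1/r}$ is then concave on the big cone.

\begin{lemma}\label{lem:limsup}
If $D_a$ are divisors on $V$ such that $D_a/a\to\alpha$ in $N^1(V)_\Rbb$, then
\[
\limsup_{a\to\infty}\frac{r!\,h^0(D_a)}{a^r}\le\vol(\alpha).
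\]
\end{lemma}

\begin{proof}
Fix a very ample divisor $G$. Take a divisor $B$ and an integer $l>0$ such that
$B/l-\alpha$ is ample. For $a\gg0$, the divisor $\lceil a/l\rceil B-D_a$ is the
sum of $K_V+rG$ and an ample divisor. It is therefore globally generated, by
Kodaira vanishing and Castelnuovo-Mumford regularity. So
$h^0(D_a)\le h^0(\lceil a/l\rceil B)$, and the upper limit is at most
$\vol(B/l)$. Now let $B/l$ tend to $\alpha$.
\end{proof}

\subsection{}\label{ss:loccoh}
Let $\cI$ be the ideal sheaf of $X$. Since $X$ is smooth, the only nonzero local
cohomology sheaf of $\cO_{\Pbb^N}$ along $X$ is
$\cM=\mathscr H^c_X(\cO_{\Pbb^N})$. It is the increasing union of the coherent
sheaves $\cM_k=\mathscr Ext^c(\cO/\cI^{k+1},\cO)$, with $\cM_{-1}=0$ and
\begin{equation}\label{eq:gr}
\cM_k/\cM_{k-1}\cong\mathscr Ext^c(\cI^k/\cI^{k+1},\cO)\cong\cE_k.
\end{equation}

Let $I\subseteq R=\Cbb[x_0,\dots,x_N]$ be the homogeneous ideal of $X$, let
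$\fm$ be the irrelevant ideal, and let $E=H^{N+1}_\fm(R)$ be the injective hull
of $R/\fm$. We use two known results.
\begin{itemize}
\item[(a)] Since $X$ is connected of positive dimension,
$H^N_I(R)=H^{N+1}_I(R)=0$ (\cite{Har68}).
\item[(b)] For $1\le i\le n-1$, the module $H^{N-i}_I(R)$ is isomorphic to
$E^{\oplus p_i}$. Indeed it is supported at $\fm$, so it is a finite direct sum
of copies of $E$ by \cite{Lyu}. The number of copies is the Lyubeznik number
$\lambda_{0,i+1}$ of the cone over $X$, which equals $p_i$ by \cite{GS},
\cite{Swi}.
\end{itemize}

\begin{prop}\label{prop:hilb}
For $0\le i\le n-1$ and $a\to\infty$,
\[
h^{n-i}(\Pbb^N,\cM(-a))=p_i\,\frac{a^N}{N!}+O(a^{N-1}).
\]
\end{prop}

\begin{proof}
We have $H^{n-i}(\Pbb^N,\cM(-a))=H^{N-i}_X(\Pbb^N,\cO(-a))$, and there is an
exact sequence of graded modules
\[
H^j_\fm(R)\to H^j_I(R)\to\bigoplus_aH^j_X(\Pbb^N,\cO(a))
\to H^{j+1}_\fm(R)\to H^{j+1}_I(R).
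\]
Take $j=N-i$. The middle term is isomorphic to $E^{\oplus p_i}$: use (a) if
$i=0$, and use (b) and the vanishing of $H^j_\fm(R)$ and $H^{j+1}_\fm(R)$ if
$i\ge1$. Its graded dual is thus a finitely generated graded module whose
completion is free of rank $p_i$. Such a module is a sum of $p_i$ shifted copies
of $R$, which gives the stated Hilbert function.
\end{proof}

\section{Construction}\label{s:constr}

\subsection{}
Fix $m$ with $1\le m\le n$, and write $r=m+c-1=\dim P_m$. Let $v(t)$ be the
volume of $L_t$ on $P_m$. Choose a flag in $P_m$.

\begin{defin}
Let $\Delta_m\subseteq\Rbb^r\times\Rbb$ be the set of pairs $(u,t)$ such that
$t\ge\tau$, the class $L_t$ is big, and $(u,L_t)$ lies in the global Okounkov
body of $P_m$. We put
\[
\rho_m=\int_{\Delta_m}\frac{(r+1)!\,du\,dt}{t^{r+2}}
=(r+1)\int_\tau^\infty\frac{v(t)}{t^{r+2}}\,dt.
\]
\end{defin}

The second expression shows that $\rho_m$ does not depend on the flag. The
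convexity of $\Delta_m$ allows us to bound it in terms of two Segre numbers.

\begin{prop}\label{prop:rho}
$\displaystyle\rho_m\le\frac{s_m^2}{s_m+s_{m-1}}$.
\end{prop}

\begin{proof}
For $t$ near $\tau$ the class $L_t$ is ample, so $v(t)=\int_{P_m}L_t^r$. Hence
$v(\tau)=\sigma_m$ and $v'(\tau)=-r\sigma_{m-1}$. The function $v^{1/r}$ is
concave on the interval where it is positive, so on that interval it lies below
its tangent line at $\tau$. Put
$\lambda=\tau\sigma_{m-1}/\sigma_m=s_{m-1}/s_m$ and $t=\tau(1+y)$. We get
\[
v(t)\le\sigma_m\max(1-\lambda y,0)^r\qquad(y\ge0),
\]
and therefore
\[
\rho_m\le s_m\,(r+1)\int_0^{1/\lambda}\frac{(1-\lambda y)^r}{(1+y)^{r+2}}\,dy.
\]
Substitute $w=(1-\lambda y)/(1+y)$, for which
$dw=-(1+\lambda)(1+y)^{-2}dy$. The right-hand side becomes $s_m/(1+\lambda)$, as
required.
\end{proof}

\subsection{}
Next we show that $\rho_m$ controls the sections of the graded
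pieces~\eqref{eq:gr}. For an integer $a>0$ put
$k_a=\lfloor(a+1)/\tau\rfloor$. By Lemma~\ref{lem:vanish}, if $a\gg0$ then
\begin{equation}\label{eq:cut}
\cE_k(-a)\text{ and }\cE_k(-a-1)\text{ have no higher cohomology on $X_m$ for
}k>k_a.
\end{equation}

\begin{prop}\label{prop:sums}
As $a\to\infty$,
\begin{align}
\sum_{k=0}^{k_a}h^0(X_m,\cE_k(-a))
&\le\rho_m\,\frac{a^{m+c}}{(m+c)!}+o(a^{m+c}),\label{eq:h0}\\
\sum_{k=0}^{k_a}\chi(X_m,\cE_k(-a))
&=\Bigl(\sum_{l=0}^m(-1)^ls_{m-l}\Bigr)\frac{a^{m+c}}{(m+c)!}+o(a^{m+c}).
\label{eq:chi}
\end{align}
\end{prop}

\begin{proof}
Let $\varphi_a(x)=a^{-r}h^0(P_m,\cO(\lfloor xa\rfloor\xi-aH+A))$. Since $\xi$ and
$H$ are globally generated, these functions are uniformly bounded on
$[0,1+2/\tau]$. By~\eqref{eq:proj}, the left-hand side of~\eqref{eq:h0} is
\[
a^{r+1}\int_0^{(k_a+1)/a}\varphi_a(x)\,dx
=a^{r+1}\int_0^{1/\tau}\varphi_a(x)\,dx+O(a^r).
\]
Fatou's lemma and Lemma~\ref{lem:limsup}, followed by the substitution $x=1/t$,
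give
\[
\limsup_{a\to\infty}\int_0^{1/\tau}\varphi_a(x)\,dx
\le\frac1{r!}\int_0^{1/\tau}\vol(x\xi-H)\,dx=\frac{\rho_m}{(r+1)!}.
\]
This proves~\eqref{eq:h0}.

By Riemann-Roch, $\chi(P_m,\cO(k\xi-aH+A))$ is a polynomial in $(k,a)$ of degree
at most $r$, whose part of degree $r$ is $(k\xi-aH)^r/r!$. We have
$x\xi-H=xL_\tau-(1-\tau x)H$, and $H^l=0$ on $P_m$ for $l>m$. So the left-hand
side of~\eqref{eq:chi}, divided by $a^{r+1}$, tends to
\[
\frac1{r!}\sum_{l=0}^m(-1)^l\binom rl\sigma_{m-l}
\int_0^{1/\tau}x^{r-l}(1-\tau x)^l\,dx.
\]
The integral is a Beta integral, equal to
$\tau^{-(r-l+1)}(r-l)!\,l!/(r+1)!$. Since $r-l+1=m-l+c$, this
proves~\eqref{eq:chi}.
\end{proof}

\section{From the integrals to Betti numbers}\label{s:betti}

\subsection{}
We apply the results of~\S\ref{ss:loccoh} to the linear sections
$X_m\subseteq\Pbb^{m+c}$, keeping the notation $\cM$, $\cM_k$ for the
corresponding sheaves.

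\begin{prop}\label{prop:prim}
For $1\le i\le n-1$,
\[
p_i\le\rho_i\le e\,\frac{\theta^{i+1}}{1+\theta}.
\]
\end{prop}

\begin{proof}
We work on $X_{i+1}\subseteq\Pbb^{i+c+1}$. Let
$\beta(a)=\sum_{k\ge0}h^1(X_{i+1},\cE_k(-a))$, a finite sum by
Lemma~\ref{lem:vanish}. By~\eqref{eq:gr} we have $h^1(\cM_k(-a))\le\beta(a)$ for
every $k$. Cohomology commutes with direct limits, so
$h^1(\cM(-a))\le\beta(a)$. Proposition~\ref{prop:hilb} now gives
\begin{equation}\label{eq:lower}
\beta(a)\ge p_i\,\frac{a^{i+c+1}}{(i+c+1)!}+O(a^{i+c}).
\end{equation}

For an upper bound, consider the restriction sequences
\[
0\to\cE_k(-a-1)|_{X_{i+1}}\to\cE_k(-a)|_{X_{i+1}}\to\cE_k(-a)|_{X_i}\to0.
\]
They show that
\[
h^1(X_{i+1},\cE_k(-a-1))\le h^1(X_{i+1},\cE_k(-a))+h^0(X_i,\cE_k(-a)).
\]
Sum over $k\le k_a$, and use~\eqref{eq:cut} and~\eqref{eq:h0}. We obtain
\[
\beta(a+1)-\beta(a)\le\rho_i\,\frac{a^{i+c}}{(i+c)!}+o(a^{i+c}).
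\]
Summing over $a$ and comparing with~\eqref{eq:lower} yields $p_i\le\rho_i$.

Finally, \eqref{eq:KT} gives $s_i\le e\,\theta^i$ and
$s_i/(s_i+s_{i-1})\le\theta/(1+\theta)$. The second inequality therefore follows
from Proposition~\ref{prop:rho}.
\end{proof}

\subsection{}
It remains to bound $\theta$ in terms of $e$. For this we use the top cohomology
of $\cM$ on the curve section. The same argument applies to the surface section,
and we will need that case in~\S\ref{s:codim2}.

\begin{prop}\label{prop:morse}
We have $1\le\rho_1-s_1+s_0$. If $n\ge2$, we also have
$b_1(X)-1\le\rho_2-s_2+s_1-s_0$.
\end{prop}

\begin{proof}
Let $m\in\{1,2\}$, and work on $X_m\subseteq\Pbb^{m+c}$. For a sheaf $F$
supported on $X_m$ with $h^1(F)$ and $h^2(F)$ finite, put
$\psi(F)=h^1(F)-h^2(F)$. Such sheaves have no $H^3$. Hence, for an exact sequence
$0\to F'\to F\to F''\to0$ of coherent sheaves supported on $X_m$, the long exact
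sequence shows that $\psi(F)\le\psi(F')+\psi(F'')$.

Let $a\gg0$. By~\eqref{eq:cut}, for $k>k_a$ the inclusion
$\cM_{k-1}(-a)\subseteq\cM_k(-a)$ is surjective on $H^1$ and bijective on $H^2$.
Consequently
\[
\psi(\cM(-a))\le\psi(\cM_{k_a}(-a))\le\sum_{k=0}^{k_a}\psi(\cE_k(-a))
=\sum_{k=0}^{k_a}(h^0-\chi)(X_m,\cE_k(-a)).
\]
Divide by $a^{m+c}/(m+c)!$ and let $a\to\infty$. By
Proposition~\ref{prop:hilb}, the left-hand side tends to $p_0=1$ if $m=1$, and to
$p_1-p_0=b_1(X)-1$ if $m=2$. By Proposition~\ref{prop:sums}, the upper limit of
the right-hand side is at most $\rho_m-\sum_l(-1)^ls_{m-l}$.
\end{proof}

\begin{corol}\label{cor:plucker}
We have $\theta\le e-1$. If $n\ge2$, we also have
\begin{equation}\label{eq:surface}
b_1(X)\le\frac{s_1^2}{s_1+s_2}-e+1.
\end{equation}
\end{corol}

\begin{proof}
By Proposition~\ref{prop:rho},
\[
\rho_m-s_m+s_{m-1}\le\frac{s_{m-1}^2}{s_m+s_{m-1}}.
\]
Insert this in Proposition~\ref{prop:morse}. For $m=1$ we get
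$1\le s_0^2/(s_0+s_1)=e/(1+\theta)$, and for $m=2$ we get~\eqref{eq:surface}.
\end{proof}

\begin{remark}
For a hypersurface, $s_m=e(e-1)^m$. Both inequalities of
Corollary~\ref{cor:plucker} are then equalities, for every $\tau$.
\end{remark}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Corollary~\ref{cor:plucker} gives $0<\theta\le e-1$. The function
$\theta^{i+1}/(1+\theta)$ is increasing for $\theta>0$, so
Proposition~\ref{prop:prim} yields $p_i\le(e-1)^{i+1}$ for $1\le i\le n-1$.
Letting $\tau$ tend to $\tau(X)$, we obtain $e(X)\ge1$ and the stated bound.

If $e(X)<2$, the nonnegative integers $p_1,\dots,p_{n-1}$ are smaller than $1$,
hence zero. This determines $b_i(X)$ for $i<n$, and Poincar\'e duality determines
it for $i>n$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $Y\subseteq\Pbb^{i+1}$ be a smooth hypersurface of degree $\delta$, and let
$X=Y\times\Pbb^1$ in its Segre embedding. Then $e(X)\le d=(i+1)\delta$, while
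$p_i=\delta^{i+1}+O(\delta^i)$ by the K\"unneth formula. So no bound of the form
$p_i\le C\,e(X)^\gamma$ with $\gamma<i+1$ can hold. The Segre threefold
$\Pbb^1\times\Pbb^2\subseteq\Pbb^5$ has $e(X)\le3$ and $p_2=1$, so the last
assertion of Theorem~\ref{thm:betti} fails if $2$ is replaced by a number larger
than $3$.
\end{remark}

\begin{remark}\label{rem:pullback}
Let $\phi:\Pbb^N\to\Pbb^N$ be a finite map given by forms of degree $l$, composed
with a general automorphism of the target. Then $X'=\phi^{-1}(X)$ is smooth and
connected, its degree is $l^cd$, and its normal bundle is $\phi^*\cN$. Since
$\phi^*H=lH$, we get $\tau(X')=l\,\tau(X)$. Hence $e(X')=e(X)$, and
$\nu(X')=\nu(X)$ if $c=2$. The push-forward $\phi_*$ shows that $\phi^*$ is
injective on $H^i(X,\Cbb)/(H\cdot H^{i-2}(X,\Cbb))$, so $p_i(X')\ge p_i(X)$ for
$i\le n$. The examples of Remark~\ref{rem:sharp} thus persist when $\tau(X)$ is
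required to be arbitrarily large.
\end{remark}

\section{From the integrals to surfaces in $\Pbb^4$}\label{s:codim2}

\subsection{}
Now assume that $c=2$ and $n\ge2$. To exploit~\eqref{eq:surface} we need a lower
bound for $s_2$. It comes from the following consequence of the double point
formula.

\begin{lemma}\label{lem:double}
Let $S\subseteq\Pbb^4$ be a smooth connected surface of degree $d$, and let
$A=K_S+5H$ be the first Chern class of its normal bundle. Then
$A^2\ge\frac32d^2$.
\end{lemma}

\begin{proof}
Write $K=K_S$ and $c_2=c_2(S)$, and let $g$ be the sectional genus. The
self-intersection formula $c_2(\cN)=d^2$ is equivalent to
\begin{equation}\label{eq:dp}
d^2=10d+5HK+K^2-c_2
\end{equation}
(\cite[Appendix~A, Example~4.1.3]{Har77}). It follows that
$A^2-d^2=c_2+5HK+15d$.

We claim that $K^2\le3c_2+4g$. If $S$ is rational or has nonnegative Kodaira
dimension, then $K^2\le3c_2$, by the classification of surfaces and the
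Bogomolov-Miyaoka-Yau inequality (\cite{BHPV}). Otherwise $S$ is birationally
ruled over a curve of genus $q\ge1$. In that case $K^2\le8(1-q)$ and
$K^2+c_2=12(1-q)$, so $K^2-3c_2\le4(q-1)$; and $q\le g$ by the Lefschetz
hyperplane theorem. This proves the claim.

Since $4g=2HK+2d+4$, the claim and~\eqref{eq:dp} give
$d^2\le2c_2+7HK+12d+4$. Using $HK=2g-2-d\ge-d-2$, we conclude that
\[
A^2-d^2\ge\tfrac12d^2+\tfrac32HK+9d-2\ge\tfrac12d^2+\tfrac{15}2d-5\ge\tfrac12d^2.
\qedhere
\]
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm:codim2}]
Write $\mu=\mu(X)$. As in~\S\ref{ss:notation} we first work with a rational
$\tau<\tau(X)$, and for the duration of the proof we put $\nu=\mu/\tau$.

On the threefold $P_2$ we have $\xi H^2=d$, $\xi^2H=AH=2\mu d$, and
$\xi^3=c_1(\cN)^2-c_2(\cN)=A^2-d^2$. By Lemma~\ref{lem:double} applied to $X_2$,
the last number is at least $d^2/2$. Expanding $L_\tau^2H$ and $L_\tau^3$, we
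find
\begin{equation}\label{eq:s12}
s_1=2e(\nu-1),\qquad s_2\ge\tfrac12e^2-6\nu e+3e.
\end{equation}
In particular $\nu>1$ and $\theta=2\nu-2$.

We begin with (ii). By the Hodge index theorem and Lemma~\ref{lem:double},
$(2\mu d)^2\ge d\,A^2\ge\frac32d^3$. This says that $e\le\frac83\nu^2$. Since
$1+\theta=2\nu-1\ge\nu$, Proposition~\ref{prop:prim} gives
\[
p_i\le\tfrac83\,\nu\,(2\nu-2)^{i+1}.
\]
Letting $\tau$ tend to $\tau(X)$ proves (ii).

For (i), let $n=2$. Since $s_2>0$, \eqref{eq:surface} and~\eqref{eq:s12} give
\begin{equation}\label{eq:first}
2q\le s_1-e+1=e(2\nu-3)+1.
\end{equation}
If $\nu(X)\le\frac32$, then in the limit $\tau\to\tau(X)$ we get $2q\le1$, and so
$q=0$.

Assume now that $\nu(X)>\frac32$, so that $\nu>\frac32$ as well. Put
$e_0=12\nu-6$. We claim that
\begin{equation}\label{eq:final}
2q\le e_0(2\nu-3)+1.
\end{equation}
If $e\le e_0$, this follows from~\eqref{eq:first}. If $e\ge e_0$, then
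by~\eqref{eq:s12}
\[
s_1+s_2\ge e\bigl(\tfrac12e-4\nu+1\bigr),\qquad\text{where}\quad
\tfrac12e-4\nu+1\ge2(\nu-1)>0.
\]
So~\eqref{eq:surface} gives
\[
2q\le\frac{4e(\nu-1)^2}{\frac12e-4\nu+1}-e+1.
\]
For fixed $\nu$, the right-hand side is a decreasing function of $e$ on
$[e_0,\infty)$. Its value at $e_0$ is $2e_0(\nu-1)-e_0+1=e_0(2\nu-3)+1$. This
proves~\eqref{eq:final}.

Finally, $e_0(2\nu-3)+1=24(\nu-1)^2-5$. Hence $q\le12(\nu-1)^2$, and letting
$\tau$ tend to $\tau(X)$ completes the proof.
\end{proof}

\end{document}
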